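# Large and disconnected shadows of Kerr black holes with scalar hair

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine analytically the shadows of a class of Kerr black holes with scalar hair (KBHsSH). We first prove that, for large azimuthal index $m$, the Einstein–Klein–Gordon equations have black hole (BH) solutions whose hair concentrates on a thin ring. Their shadows converge to an explicit union of two truncated discs and a segment. It follows that: (i) a KBHSH can cast a *larger* shadow than the Kerr BH with the same mass and angular momentum, at every inclination, with an area excess approaching 15.8% pole-on; (ii) its shadow can be *disconnected* with an arbitrarily small fraction of the mass in the hair and an almost Schwarzschild horizon; (iii) heavier hair splits the shadow into at least three pieces. Result (i) disproves the prediction that this model always yields smaller shadows than Kerr. No numerical input is used.

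***Introduction.*** Horizon-scale imaging [1] has turned the shadow of a BH into a test of the Kerr geometry. KBHsSH [2] are a standard alternative against which to run that test, since they require only Einstein's gravity and a free, massive, complex scalar field.

Their shadows were first computed by Cunha, Herdeiro, Radu and Rúnarsson [3], by ray tracing in numerical backgrounds with $m=1$. That work found multiple shadows of a single BH, in a solution with about 98% of the mass in the hair and $J_{\rm H}/M_{\rm H}^2\simeq6$. It also put forward a general prediction: shadows smaller than those of Kerr BHs with equal asymptotic charges. Later numerical work related the fragmentation to chaotic lensing [4], recovered it for strong parity-odd hair [5], and quantified the shrinking [6]. On the rigorous side, KBHsSH of small amplitude were constructed in [7]. We know of no proof that any KBHSH has a disconnected shadow, or one larger than Kerr's.

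Several related effects are known. With the backreaction of the cloud on the geometry neglected, superradiant spin-down can enlarge a Kerr shadow [8]; this is the mechanism behind (i). Multiple shadows occur for weakly distorted static BHs that are not asymptotically flat [9]. Ray tracing around a BH with a singular Bach–Weyl ring shows eyebrows and figure-of-eight shapes [10]. KBHsSH with $m=2,3$ were computed in [11], and Newtonian boson stars become thin rings at large $m$ [12].

Here we construct smooth, fully backreacting KBHsSH with ring-like hair and compute their shadows with controlled errors.

***The solutions.*** We set $G=c=1$ and take the Lagrangian $\mathcal R/16\pi-|\nabla\Psi|^2-\mu^2|\Psi|^2$, with

$$ds^2=-N^2dt^2+X^2(d\varphi-\omega\,dt)^2+e^{2\lambda}(d\rho^2+dz^2),\qquad \Psi=f\,e^{i(m\varphi-wt)}. \tag{1}$$

All functions depend on $(\rho,z)=(r\sin\theta,r\cos\theta)$ and are even in $z$. The horizon is at $r=1/2$, and $w=m\Omega_{\rm H}$. Let

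$$\epsilon=m^{-1/8},\qquad a=\epsilon^{-2},\qquad L=\ln m .$$

The Schwarzschild BH of unit mass has areal radius $R=r+1+1/4r$, lapse $N_0=e^{\nu_0}=(2r-1)/(2r+1)$, and $NX=W_0\equiv\rho(1-1/4r^2)$. With $F=1-8/R^3$ and a constant $s$, we write

$$N=N_0e^n,\quad W\equiv NX=sW_0(1+b),\quad e^\lambda=\frac{sR}{r}e^{\zeta-n},\quad \omega=\epsilon-F\Big(\epsilon+\frac vR\Big). \tag{2}$$

The hair defines a probability measure $dP\propto f^2d^3x$, with Newtonian potential $u(\mathbf x)=\int dP(\mathbf x')/|\mathbf x-\mathbf x'|$.

Fix $c_0,Q>0$. The hair mass $q$ will lie in $[c_0\epsilon,Q]$, and all limits are as $m\to\infty$, uniformly in $q$. We write $A\prec B$, or $A=\tilde O(B)$, if $|A|\le L^CB$ for a constant $C$. The flat gradient in $(\rho,z)$ is $\partial$. A curve in $r\ge2$ is *nearly radial* if it is a graph $\theta(r)$ with $r|\theta'|\le1$.

**Theorem 1.** *For all large $m$ and all $q\in[c_0\epsilon,Q]$ there is a smooth, asymptotically flat, nodeless solution (1), with $\Omega_{\rm H}=\epsilon$, surface gravity $1/4$ and $\mu/w=1+\tilde O(\epsilon^2)$, such that:*

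*(a) $M_{\rm H}=1+\tilde O(\epsilon^2)$, $J_{\rm H}=4\epsilon[1+o(1)]$, $M_{\rm ADM}=1+q+\tilde O(\epsilon^2)$ and $J_{\rm ADM}=(q/\epsilon)[1+o(1)]$.*

*(b) All but $o(1)$ of $P$ lies within distance $2\epsilon^2$ of an equatorial circle of radius $R_*=[1+o(1)]a/\Gamma$, where $\Gamma=1+(q/2\pi)\ln(m\sqrt q)$.*

*(c) $\ln s,n,b,\zeta,v\prec\epsilon^2$ everywhere, $r\,\partial(n,b,\zeta,v)\prec\epsilon^2$ for $r\le1/\epsilon$, and $\zeta=\ln(1+b)$ on the axis. Along any nearly radial curve,*

$$\begin{gathered}\int\Big(|\partial_\theta(n+qu)|+|\partial_\theta b|+|\partial_\theta\zeta|+\frac{|\zeta-\ln(1+b)|}{\sin\theta}\Big)dr\prec\epsilon^2,\\ \int(|v|+|\partial_\theta v|)\,dr\prec\epsilon,\qquad\int|\partial_\theta u|\,dr\prec1,\qquad\int dr\int\frac{dP(\mathbf x')}{|\mathbf x-\mathbf x'|^2}\prec\epsilon^2 .\end{gathered}\tag{3}$$

The proof is in the Supplemental Material. A rescaling gives any prescribed value of $\mu$.

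***Setup.*** The observer is at infinity, in the direction $\mathbf o=(\sin i,0,\cos i)$, with $0\le i\le\pi/2$. The image coordinates $(x,y)$ are the impact parameters along $\mathbf e_1=(0,1,0)$ and along the projected spin axis $\mathbf e_2=(-\cos i,0,\sin i)$. The shadow consists of the points whose rays, traced backwards, reach the horizon.

Let $\mathbf K=\mathbf x\times\mathbf p$. Photons of unit energy follow the Hamiltonian

$$H=\omega K_z+\Big[A\Big(p_r^2+\frac{|\mathbf K|^2}{r^2}\Big)+B\frac{K_z^2}{\rho^2}\Big]^{1/2}=1, \tag{4}$$

where $A=N^2e^{-2\lambda}$ and $B=A[e^{2\zeta}(1+b)^{-2}-1]$. Therefore

$$\dot{\mathbf K}=-\partial_\theta H\;\mathbf e_\varphi+\frac{\partial H}{\partial K_z}\,\mathbf e_z\times\mathbf K . \tag{5}$$

At the observer $\mathbf K_\infty=y\,\mathbf e_1-x\,\mathbf e_2$, and $K_z=-x\sin i$ is conserved. We treat separately the two sides of $r_1=\epsilon^{-1/2}$.

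***Lensing by the hair.*** Consider a ray with $|\mathbf K|\prec1$, either at infinity or at $r_1$. While $r\ge r_1$ and $|\mathbf K|\le\sqrt{r_1}$, Eq. (4) makes it nearly radial. Insert (3) into (5), using $|K_z|\le|\mathbf K|\sin\theta$ and $\partial_\theta\ln A=4\partial_\theta n-2\partial_\theta\zeta$. This shows that $|\mathbf K|\prec1$ persists, so the ray runs monotonically between $r_1$ and infinity. For the branch that reaches the observer it gives

$$\mathbf K(r)=\mathbf K_\infty-2q\int_r^\infty\partial_\theta u\;\mathbf e_\varphi\,dr+\tilde O(\epsilon^{3/2}),\qquad\frac{\mathbf x}{r}=\mathbf o+\tilde O(1/r). \tag{6}$$

In particular $\mathbf K(r_1)-\mathbf K_\infty\prec q$ for every $i$.

Now let $i\ge i_0$, for a fixed $i_0>0$. By the last bound in (3), we may replace $\mathbf e_\varphi$ by $\mathbf e_1$ and $\sin\theta$ by $\sin i$ under the integral, at a cost $\tilde O(\epsilon^2)$. Apply Gauss's law to the solid of revolution $\mathcal U_r=\{r'>r,\ \theta'<\theta(r')\}$ above the ray. The lateral flux of $\nabla u$ is $2\pi\int\sin\theta\,(\partial_\theta u\,dr-r^2\partial_ru\,d\theta)$, whose second term is $\tilde O(\epsilon^2)$. Hence

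$$\sin i\int_r^\infty\partial_\theta u\,dr=1-\cos i-2P(\mathcal U_r)+\frac1{2\pi}\int_{\rm cap}\partial_ru\,dS+\tilde O(\epsilon^2), \tag{7}$$

where the cap is the inner boundary of $\mathcal U_r$. At $r=r_1$ its flux is $\tilde O(r_1^2\epsilon^4)$, since the hair is negligible for $\rho<a/L^2$ (Sec. III of the Supplemental Material). We obtain

$$\mathbf K(r_1)=(y-\Delta)\,\mathbf e_1-x\,\mathbf e_2+\tilde O(\epsilon^{3/2}),\qquad\Delta=2q\,\frac{1-\cos i-2P(\mathcal U_{r_1})}{\sin i}. \tag{8}$$

It remains to decide on which side of the ring the ray passes. Integrating the equation for $\cos\theta$, its height at $r=R_*$ is

$$z_*=R_*\cos i+R_*\sin i\int_{R_*}^\infty\mathbf K\cdot\mathbf e_1\,\frac{dr}{r^2}+\tilde O(\epsilon^2). \tag{9}$$

The second term is $\tilde O(1)$. So either the first term dominates and the ray passes above, or $\cos\theta\prec\epsilon^2$ for all $r\ge R_*$.

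In the latter case, split $P$ into the ring of Theorem 1(b) and a remainder. Equation (7) holds for each part, with $1-\cos i$ multiplied by the mass of that part. A cap subtends a bounded solid angle, so the remainder changes $\mathbf K(r)$ by $o(q)$ and the ring by $O(q)$, uniformly in $r$. The potential of the ring is even in $z$. Along the ray its $\theta$-derivative is therefore $\tilde O(\epsilon^2a/(r-R_*)^2)$ for $r\ge R_*+1/\epsilon$, and it changes $\mathbf K$ there by only $\tilde O(q\epsilon)$. Thus

$$z_*=(y-y_*)\sin i+o(q),\qquad y_*\equiv-R_*\cot i . \tag{10}$$

The thickness of the ring is $o(q)$. Consequently there is a sequence $\delta\to0$ such that $P(\mathcal U_{r_1})=o(1)$ for $y>y_*+\delta q$, and $P(\mathcal U_{r_1})=1-o(1)$ for $y<y_*-\delta q$.

***Capture by the horizon.*** For $r\le r_1$, Theorem 1(c) gives $d|\mathbf K|/dt\prec\epsilon^2$. In the shell $10\le r\le r_1$,

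$$\frac{d}{dt}(\mathbf x\cdot\mathbf p)=H-\mathbf x\cdot\nabla H\ge\frac12 .$$

Each passage through the shell thus lasts $O(r_1)$ and changes $|\mathbf K|$ by $\tilde O(\epsilon^{3/2})$. A ray at $r=10$ has bounded $|\mathbf K|$. Hence every captured ray has $|\mathbf K_\infty|\prec1$, and the previous section covers the whole shadow.

Let $\Xi=|\mathbf K|^2+16\epsilon K_z-27$, evaluated at $r_1$. We claim that *the ray is captured if $\Xi\le-\epsilon^{5/4}$, and escapes if $\Xi\ge\epsilon^{5/4}$.* With the tortoise momentum $p_*=(rN_0/R)p_r$, Eq. (4) gives, for $1\le r\le10$,

$$p_*^2=1-\frac{16\epsilon K_z}{R^3}-|\mathbf K|^2\,\frac{1-2/R}{R^2}+\tilde O(\epsilon^2). \tag{11}$$

The function $(1-2/R)/R^2$ has the nondegenerate maximum $1/27$ at $R=3$. Suppose that $|\mathbf K|^2$ has changed by less than $\epsilon^{5/4}/2$.

- If $\Xi\le-\epsilon^{5/4}$, then $|p_*|\ge c\,\epsilon^{5/8}$, so the ray reaches $r=1$ in a time $O(\epsilon^{-5/8})$.
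- If $\Xi\ge\epsilon^{5/4}$, then (11) keeps $R-3\ge c\,\epsilon^{5/8}$. Then $\dot p_*\ge c(R-3)-C\epsilon$, so the ray leaves $r\le10$ in a time $O(\epsilon^{-5/8})$.

In that time $|\mathbf K|$ changes by $\tilde O(\epsilon^{11/8})\ll\epsilon^{5/4}$, which justifies the supposition. In the second case the ray crosses the shell and goes on to infinity. In the first case it enters $r<1$, where $|\mathbf K|$ changes by $\tilde O(\epsilon^2)(1+|\ln N_0|)$. Since $|\mathbf K|$ enters (4) multiplied by $N_0$, we keep $p_*^2\ge1/3$ down to the horizon. This proves the claim.

***Shadows of KBHsSH.*** By (8),

$$\Xi=(x-x_0)^2+(y-\Delta)^2-27+\tilde O(\epsilon^{3/2}),\qquad x_0\equiv8\epsilon\sin i .$$

Together with (6) and (10), this proves our main result.

**Theorem 2.** *For the solutions of Theorem 1 and every $i$, the shadow lies between two centred discs of radii $\sqrt{27}\pm\tilde O(q)$. For $i\ge i_0$ there is a sequence $\delta\to0$ such that $(x,y)$ belongs to the shadow if*

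$$\sqrt{(x-x_0)^2+(y-\Delta)^2}<\sqrt{27}-\delta q ,$$

*and does not if the left side exceeds $\sqrt{27}+\delta q$. Here*

$$\Delta=\begin{cases}\ \ \,2q\tan(i/2),&y>y_*+\delta q,\\-2q\cot(i/2),&y<y_*-\delta q,\end{cases} \tag{12}$$

*and $\Delta(x,y)$ lies between these two values in the remaining strip.*

The observer therefore sees one displaced copy of the Schwarzschild disc above the near side of the ring, and another below it. We draw three consequences.

*(i) Shadows larger than Kerr's.* Fix $j\in(0,1)$ and take $q=j\epsilon$. Then $M_{\rm ADM}\to1$ and $J_{\rm ADM}/M_{\rm ADM}^2\to j$, while the shadow area tends to $27\pi$, uniformly in $i$.

The edge of the Kerr shadow, for unit mass and spin $j$, is parametrized by the radii $r$ of the spherical photon orbits [13]. With $\Delta_{\rm K}=r^2-2r+j^2$, it satisfies

$$(x+j\sin i)^2+y^2=\frac{4r^2\Delta_{\rm K}}{(r-1)^2},\qquad r^2+j^2+jx\sin i=\frac{2r\Delta_{\rm K}}{r-1}.$$

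These combine into

$$(x-2j\sin i)^2+y^2=27-3j^2\cos^2i-(r-3)^2\Big[2+\frac{1-j^2}{(r-1)^2}\Big]. \tag{13}$$

So the Kerr area is strictly below $27\pi$. For large $m$ *the hairy shadow has the larger area, at every inclination*. For $i=0$ and $j\to1$, Eq. (13) at $r=1+\sqrt2$ gives the limiting area ratio $27/(12+8\sqrt2)\simeq1.158$.

*(ii) An eyebrow from arbitrarily little hair.* Take any $q\in[c_0\epsilon,1]$ and observe from $\cot i=\sqrt{27}/R_*$. Then $y_*=-\sqrt{27}$, and the values in (12) are $\pm2q[1+o(1)]$. The line $y=-\sqrt{27}+q$ misses the shadow, whereas the points $(x_0,2q)$ and $(x_0,-\sqrt{27}-q)$ belong to it. *The shadow is disconnected*: a cap of depth $\simeq2q$ lies below the main disc. This applies in particular to the solutions in (i), which obey the Kerr bound and have $M_{\rm H}/M_{\rm ADM}\to1$ and $J_{\rm H}/M_{\rm H}^2\to0$.

*(iii) A doubled shadow.* Fix $q>\sqrt{27}/2$, a hair mass fraction above about 72.2%, and let $i=\pi/2$. The discs centred at $(x_0,\pm2q)$ are now complete and disjoint. Rays with $y=0$ stay in the equatorial plane and conserve $\mathbf K$, so they are captured for $|x|<5$. The lines $y=\pm(q-\sqrt{27}/2)$ miss the shadow, which therefore has *at least three components*. Its area tends to $54\pi M_{\rm ADM}^2/(1+q)^2$. For smaller $q$ the two discs overlap in a figure of eight, the shape found numerically for a distant singular ring in [10].

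***Remarks.*** The hair carries an angular momentum $\simeq1/\Omega_{\rm H}$ per unit mass. It can thus hold almost all of $J_{\rm ADM}$ with almost none of $M_{\rm ADM}$, which is why the prediction of [3] fails. Disconnected shadows, in turn, need neither heavy hair nor a horizon violating the Kerr bound. Thin hair suffices.

Our solutions have large $m$ and $\mu M_{\rm ADM}\gg1$. We do not decide the prediction of [3] restricted to $m=1$, nor the self-similarity conjectured there. Our counts of components are lower bounds, and the eyebrow in (ii) requires a nearly edge-on view. We have not studied stability; the Newtonian analysis in [12] suggests that thin rings are unstable.

## Supplemental Material: proof of Theorem 1

We solve for the metric generated by an arbitrary scalar profile. We then select the profile by minimizing an exact reduced action. Standard elliptic estimates [14] are used freely.

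### I. Field equations

Let $dA=d\rho\,dz$, let $\partial^2$ be the two-dimensional Laplacian, and define

$$Y=\frac{(1-\omega/\epsilon)^2}{N^2},\quad Z=\frac1{\epsilon^2X^2},\quad U=\frac{1+Z-Y}2,\quad\Theta=\frac{X^2|\partial\omega|^2}{N^2},\quad\sigma=2w^2e^{2\lambda}f^2 .$$

Write $\mu^2=w^2(1-2E)$. Up to a divergence, the action density is proportional to

$$\partial W\cdot\partial\lambda+\partial N\cdot\partial X+\tfrac14W\Theta-8\pi W\big[|\partial f|^2+\sigma(U-E)\big].$$

Its variation gives the Klein–Gordon equation

$$-\partial\cdot(W\partial f)+2w^2We^{2\lambda}(U-E)f=0 \tag{S1}$$

and the usual elliptic Einstein equations [15]. Set $\mathcal L_k=\Pi_k^{-1}\partial\cdot\Pi_k\partial$, with $\Pi_1=W_0$, $\Pi_2=W_0^2$ and $\Pi_3=W_0^3F^2/N_0^4$. Those equations read

$$\mathcal L_2b=16\pi(1+b)\sigma(E-U), \tag{S2}$$

$$\mathcal L_3\frac vR=-\partial[3\ln(1+b)-4n]\cdot\Big[\Big(\epsilon+\frac vR\Big)\partial\ln F+\partial\frac vR\Big]+16\pi\sigma Z\Big(\epsilon+\frac vR\Big), \tag{S3}$$

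$$\mathcal L_1n=-\partial\ln(1+b)\cdot\partial(\nu_0+n)+\tfrac12\Theta+4\pi\sigma(2Y-1+2E), \tag{S4}$$

$$\partial^2\zeta=-2\,\partial\nu_0\cdot\partial n+S_*, \tag{S5}$$

where

$$S_*=-|\partial n|^2+\tfrac34\Theta+4\pi\sigma(Y+Z-1+2E)-8\pi|\partial f|^2 .$$

The two Einstein equations not included here, the trace-free $(\rho,z)$ components, are recovered in Sec. V.

The Weyl coordinates $(W_0,\bar z)$, with $\bar z=z(1+1/4r^2)$, map the exterior conformally onto a half-plane. Its edge consists of the horizon $\mathcal H=\{|\bar z|\le1\}$ and the axis $\mathcal A$. On the edge we impose Neumann conditions for $b,v,n$, and

$$\zeta=\ln(1+b)\ \text{ on }\mathcal A,\qquad\zeta=2n-\ln s\ \text{ on }\mathcal H . \tag{S6}$$

These conditions exclude conical singularities and fix the surface gravity to $1/4$. For now $\zeta$ may jump at the poles.

Write $\gamma=(b,v,n,\ln s,\zeta)$. Given a profile $\psi\ge0$, let $f$ be the positive multiple of $\psi$, and $E$ the number, fixed by

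$$2\pi\int W\sigma\,dA=q,\qquad E=E(\gamma,\psi)\equiv\frac{\int W\big(|\partial\psi|^2/2w^2+e^{2\lambda}U\psi^2\big)dA}{\int We^{2\lambda}\psi^2dA}. \tag{S7}$$

We fix $s$ by requiring that $\zeta$ have no $\sin\theta/r$ term at infinity:

$$\int W_0\,\partial^2\zeta\,dA=\oint\zeta\,d\bar z . \tag{S8}$$

Integration by parts gives $\int W_0\,\partial\nu_0\cdot\partial n\,dA=-\int_{\mathcal H}n\,d\bar z$. By (S2) and (S7), also $\oint b\,d\bar z=-16\pi\int W_0(1+b)|\partial f|^2dA$. So (S8) is equivalent to

$$2\ln s=\int_{\mathcal A}[\ln(1+b)-b]\,d\bar z-\int_{\mathcal H}b\,d\bar z-\int W_0\big[S_*+16\pi(1+b)|\partial f|^2\big]dA . \tag{S9}$$

### II. Linear estimates

Define

$$D=\{\rho\ge a/L^2,\ r\le aL\},\qquad D'=\{\rho\ge a/2L^2,\ r\le2aL\},\qquad h=\min\{r,\ m^{-20}+{\rm dist}(\cdot,D)\}.$$

Outside $D'$ we have $r\prec h$. Let $|g|_k$ be the $C^{k,1/2}$ norm of $g$ on the disc of radius $h/4$ about a point, rescaled to unit size. For $\beta=0,1$, put $\varpi_\beta=r^{-\beta}(1+r/a)^{\beta-3/2}$ and

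$$\|g\|_\beta=\sup\frac{|g|_2}{\varpi_\beta}+a^\beta\big(\|\partial g\|_{L^2(D')}+\|\partial^2g\|_{L^1(D')}\big),\qquad\|S\|'_\beta=\sup\frac{h^2|S|_0}{\varpi_\beta}+a^\beta\|S\|_{L^1(D')}.$$

Let $\chi(r)$ be a smooth step from $0$ for $r\le1$ to $1$ for $r\ge2$. For solutions of equations with $\mathcal L_1$ we also allow a monopole term $\alpha\,a^{1-\beta}\chi(r/a)/r$, and add $|\alpha|$ to the norm. For functions obeying the Neumann conditions, the definitions give

$$\begin{gathered}\|\partial g\cdot\partial g'\|'_0\prec\|g\|_0\|g'\|_0,\qquad\|\partial\nu_0\cdot\partial g\|'_1+\|R\,\partial\ln F\cdot\partial g\|'_1\prec\|g\|_0,\\ \|S\|'_0\prec\|S\|'_1\prec a\|S\|'_0,\qquad\int W_0|S|\,dA\prec\|S\|'_1 .\end{gathered}\tag{S10}$$

**Lemma 1.** *Each of the Neumann problems $\mathcal L_1g=S$, $\mathcal L_2g=S$ and $R\mathcal L_3(g/R)=S$ has a unique decaying solution, and $\|g\|_\beta\prec\|S\|'_\beta$.*

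*Proof.* Rotate the Weyl half-plane about its edge into $\mathbb R^{k+2}$. Since $1\le\Pi_k/W_0^k\le9$, the equation becomes uniformly elliptic in divergence form. The Green function of such an operator is bounded by a constant times ${\rm distance}^{-k}$ [16].

Outside $D'$ we have $S\prec r^{-2}\varpi_\beta\|S\|'_\beta$. A source $r^{-2-p}$ has potential $O(r^{-p})$ for $0<p<k$, with a logarithmic loss at the endpoints. This gives the required pointwise bound, except for $k=1$ and $r\gg a$. There the operator is the flat Laplacian, and the multipole expansion gives a monopole plus $\tilde O(\varpi_\beta)\|S\|'_\beta$.

For sources in $D'$, the kernel integrated over the rotations is $\tilde O(1+\ln^+(a/d))$ at distance $d$, and decays like $r^{-k}$. Use the $L^1$ bound for $d>m^{-50}$ and the supremum bound for $d<m^{-50}$.

With $\eta=\ln2r$,

$$r^2\mathcal L_k=\partial_\eta^2+k\coth\eta\,\partial_\eta+\partial_\theta^2+k\cot\theta\,\partial_\theta ,$$

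plus a smooth drift if $k=3$. This is a regular elliptic operator on $\mathbb R^{k+1}\times S^{k+1}$. There the axis and the horizon have codimension at least two, so they are removable for bounded solutions. Schauder estimates at scale $h$ then bound $|g|_2$. Testing the equation with $g$ times a cutoff bounds $\|\partial g\|_{L^2(D')}$, and the equation itself bounds $\|\partial^2g\|_{L^1(D')}$. Uniqueness follows from the maximum principle. ∎

For $\zeta$ we use the weaker norm $\|\zeta\|_*=\sup(|\zeta|+\min\{h,\rho\}|\partial\zeta|)$. The Green and Poisson kernels of the half-plane give, in the same way, $\|\zeta\|_*\prec\|\partial^2\zeta\|'_0+\|b\|_0+\|n\|_0+|\ln s|$ for the data (S6).

Finally, along a nearly radial curve,

$$\int_{D'}|\partial g|\,dr\prec a^{-\beta}\|g\|_\beta . \tag{S11}$$

Indeed, after cutting $g$ off outside $D'$, its gradient is bounded by the convolution of its Laplacian with $C/d$. The integral of $1/d$ along the curve is logarithmic, and points within $m^{-50}$ of the curve are controlled by the supremum bound.

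### III. The metric generated by a profile

Let $\mathcal K$ be the set of even profiles with $0\le\psi\le m^3$ and $\int\psi\,dA=1$ that obey the following condition. On the disc of radius $\min\{1,\rho\}/2$ about any point, the $C^{1,3/4}$ norm of $\psi$ is at most $m^{10}$ if the point is in $D$, and at most $m^{-100}\rho^2r^{-10}$ otherwise. This set is convex, and compact under local $C^1$ convergence.

Let $\langle\cdot\rangle$ be the average with respect to $dP\propto\psi^2d^3x$. We call $\psi\in\mathcal K$ *admissible* if

$$T+\langle a^2/\rho^2\rangle\le L^3,\qquad T\equiv\frac{\int|\partial\psi|^2d^3x}{2\epsilon^2w^2\int\psi^2d^3x}. \tag{S12}$$

**Lemma 2.** *For admissible $\psi$ and $0\le q\le Q$, Eqs. (S2)–(S8) have a solution $\gamma(q,\psi)$ whose components are $\tilde O(\epsilon^2)$ in the norms $\|\cdot\|_0$, $|\cdot|$ and $\|\cdot\|_*$. It is continuous in $\psi$, smooth in $q$ and along segments of profiles, and independent of $\psi$ at $q=0$. Moreover,*

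$$\|n+q\chi u\|_1+\|b\|_1+\|\partial^2\zeta\|'_1\prec\epsilon^2,\qquad\|v\|_1\prec\epsilon,\qquad|\partial b|\le Cm^4 . \tag{S13}$$

*Proof.* By Cauchy–Schwarz, $\int\psi^2d^3x\ge1/m$. Let $\gamma$ be of size $\tilde O(\epsilon^2)$. All matter terms outside $D$ then have norm $O(m^{-100})$; the factor $\rho^2$ in the definition of $\mathcal K$ controls $Z$ and $\partial\zeta$ at the axis. Also

$$\|\sigma\|'_0\prec\epsilon^2,\qquad\||\partial f|^2\|'_0\prec\epsilon^4,\qquad\|\Theta\|'_1\prec\epsilon^2 .$$

The last bound uses $\partial F=O(N_0r^{-4})$. On $D'$, the factors $Y-1$, $Z$ and $E$ are $\tilde O(\epsilon^2)$. Their derivatives are $\tilde O(1)$ with respect to $n$, $\tilde O(\epsilon)$ with respect to $v$, and $\tilde O(\epsilon^2)$ with respect to $b$, $s$ and $\zeta$.

Invert the left sides of (S2)–(S5) and append (S9). This defines a map of $\gamma$ whose value at $\gamma=0$ is $\tilde O(\epsilon^2)$. Order the unknowns in blocks:

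$$\gamma_0=(b,v),\qquad\gamma_1=n,\qquad\gamma_2=\ln s,\qquad\gamma_3=\zeta .$$

By (S10) and the bounds above, each block of the map has Lipschitz constant $\tilde O(1)$ in the earlier blocks, and $\tilde O(\epsilon)$ in itself and the later ones. The only large factor is the $a$ that arises in (S9). It multiplies terms quadratic in $(b,v,n)$, or matter terms of size $\tilde O(\epsilon^4)$.

Choose exponents $C_0,\dots,C_3$ successively, each large enough. The map then preserves the set $\|\gamma_k\|\le L^{C_k}\epsilon^2$, and it contracts the norm $\max_k\epsilon^{k/5}\|\gamma_k\|$. The fixed point inherits its dependence on $q$ and $\psi$ from the map, which is continuous on $\mathcal K$ by interpolation.

For (S13), apply Lemma 1 with $\beta=1$. The function $\chi u$ obeys $\|\chi u\|_0\prec\epsilon^2$. Adding $q\mathcal L_1(\chi u)$ cancels the leading matter term in (S4). By (S10), the remaining sources in (S2), (S4) and (S5) are $\tilde O(\epsilon^2)$ in $\|\cdot\|'_1$, and $R$ times the source in (S3) is $\tilde O(\epsilon)$. Lastly, the source in (S2) is at most $Cm^7$, so the gradient estimate at scale $m^{-4}$ bounds $\partial b$. ∎

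### IV. Selecting the profile

*The reduced action.* Define

$$\begin{aligned}I={}&s\Big\{-\int\big[\zeta\,\partial^2(W_0b)+2W_0b\,\partial\nu_0\cdot\partial n+W_0(1+b)|\partial n|^2\big]dA-\int_{\mathcal A}\big[(1+b)\ln(1+b)-b\big]d\bar z\\&\quad-\int_{\mathcal H}(2n-\ln s)\,b\,d\bar z+2\ln s-2\Big\}+\frac14\int W\Theta\,dA-4qE(\gamma,\psi).\end{aligned}$$

All integrals converge in our norms. The variations in $\zeta$, $v$ and $n$ give (S2), (S3) and (S4), the two horizon terms in $\delta n$ cancelling. The variation in $b$ vanishes by (S5), (S6) and Green's identity,

$$\int\zeta\,\partial^2(W_0\,\delta b)\,dA+\oint\zeta\,\delta b\,d\bar z=\int W_0\,\delta b\,\partial^2\zeta\,dA .$$

Using (S2), (S5) and this identity with $\delta b=b$, we find $\partial_sI=\int W_0\,\partial^2\zeta\,dA-\oint\zeta\,d\bar z$, which vanishes by (S8).

Thus $\gamma(q,\psi)$ is a critical point of $I$, and along these critical points $dI/dq=-4E$. Consequently

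$$\mathcal E(\psi)\equiv\frac1{q\epsilon^2}\int_0^qE(\gamma(q',\psi),\psi)\,dq'$$

equals $-I/4q\epsilon^2$, up to a constant independent of $\psi$. Its derivative can therefore be computed *at fixed metric*:

$$d\mathcal E=\epsilon^{-2}\,\partial_\psi E(\gamma,\psi)\big|_{\gamma=\gamma(q,\psi)} . \tag{S14}$$

From now on $q\ge c_0\epsilon$, and $\psi$ minimizes $\mathcal E$ over the compact set of admissible profiles.

*Concentration.* In this step lengths are in units of $a$. By (S13), $U/\epsilon^2=1/2\rho^2-1/r-q'u+\tilde O(\epsilon^2)$ on $D$ for the metric $\gamma(q',\psi)$. So, for every admissible profile,

$$\mathcal E=T+\Big\langle\frac1{2\rho^2}-\frac1r\Big\rangle-\frac q2\iint G\,dP\,dP'+\tilde O(\epsilon^2). \tag{S15}$$

Here $G$ is the azimuthal average of $1/|\mathbf x-\mathbf x'|$, a complete elliptic integral. Let $d$ be the meridional distance between two points, and $\bar d\ge\rho+\rho'$ the distance from one to the mirror image of the other. Then

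$$G=\frac2{\pi\bar d}\Big[\ln\frac{\bar d}d+O(1)\Big].$$

Put $\Lambda=\ln(m\sqrt q)$, so that $\Gamma=1+q\Lambda/2\pi$. A bump of width $e^{-\Lambda}$ centred at $(\rho,z)=(1/\Gamma,0)$ is admissible and has $T=O(q)$. Hence

$$\min\mathcal E\le-\tfrac12\Gamma^2+Cq\Gamma\ln L . \tag{S16}$$

For a lower bound, note that on $D\times D$

$$G\le\frac1{2\pi}\Big(\frac1\rho+\frac1{\rho'}\Big)\Big(\ln\frac1d+C\ln L\Big).$$

For $d\ge m^{-1/2}$ we have $\ln(1/d)\le2\Lambda/3$. For smaller $d$ we use $\ln(1/d)\le\Lambda+2\ln L+\ln^+(\ell/d)$, with $\ell=e^{-\Lambda}/L^2$.

Write $dP=\vartheta^2dA$. The planar inequality $\|\vartheta\|_4^4\le C\|\vartheta\|_2^2\|\partial\vartheta\|_2^2$, applied with a cutoff, gives $\int_D\vartheta^4dA\le C(m^2T+L^4)$. By Young's inequality, the $\ln^+$ term contributes at most $CqL^2\ell^2(m^2T+L^4)\le T/2+\epsilon^2$. Using $1/r\le1/\rho$, we arrive at

$$\mathcal E\ge-\frac{\Gamma^2}2+\frac T2+\frac12\Big\langle\Big(\frac1\rho-\Gamma\Big)^2\Big\rangle+\frac{q\Lambda}{6\pi}\iint_{d\ge m^{-1/2}}\frac{dP\,dP'}\rho-Cq\ln L\,\Big\langle\frac1\rho\Big\rangle-\tilde O(\epsilon^2).$$

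Compare this with (S16). Since $\ln L=o(\Lambda)$ and $q\ln L=o(\Gamma)$, the minimizer obeys

$$T+\langle(\rho^{-1}-\Gamma)^2\rangle=o(\Gamma^2),\qquad(P\otimes P)\{d\ge m^{-1/2}\}=o(1). \tag{S17}$$

Some disc of radius $m^{-1/2}$ therefore carries $1-o(1)$ of $P$. By reflection symmetry it meets the equator, and by (S17) it lies at $\rho=[1+o(1)]/\Gamma$. As $am^{-1/2}=\epsilon^2$, this is Theorem 1(b). Since $\Gamma\le CL$, the inequality (S12) is strict.

*The minimizer solves (S1).* Restore the original units and freeze the metric $\gamma(q,\psi)$. The infimum $E_0$ of the Rayleigh quotient (S7) obeys $E_0\le E(\gamma,\psi)\le-\epsilon^2\Gamma^2/3$. The negative part of $U$ is bounded and vanishes at infinity. Hence $E_0$ is attained by a ground state $\psi_1$, which is positive, unique up to scale, and thus even. We show that, once normalized, it belongs to $\mathcal K$.

By (S13), $U\ge ca/\rho^2-C/r-Cqu$ everywhere. The formula for $G$, the supremum bound on $\psi$ and (S17) give $qu\le C\epsilon^2L^2$.

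For $r\ge aL/4$ they give more. The part of $P$ in $r\le aL/8$ contributes $O(\epsilon^2/L)$ to $u$. The rest has mass $o(1)$ and, by Cauchy–Schwarz, contributes $o(\epsilon^2L\Gamma)$. So $qu=o(\epsilon^2\Gamma^2)$ there. It follows that

$$2w^2e^{2\lambda}(U-E_0)\ge cm^2/\rho^2\qquad\text{if }\rho\le4a/L^2\text{ or }r\ge aL/4 .$$

Following Agmon [17], take the weight

$$g=\sqrt m\,\Big[\ln^+\frac{4a}{L^2\rho}+\ln^+\frac{4r}{aL}\Big],\qquad|\partial g|^2\le\frac{4m}{\rho^2}.$$

Testing the equation for $\psi_1$ with truncations of $e^{2g}\psi_1$ gives

$$\int We^{2g}\psi_1^2\,\rho^{-2}dA\le m^C\sup_D\psi_1^2 . \tag{S18}$$

In particular we may normalize $\int\psi_1dA=1$. The mean value inequality for subsolutions, at scale $1/m$, then gives $\psi_1\le Cm^2$. Because $|\partial b|\le Cm^4$, local estimates at scale $m^{-4}\min\{1,\rho\}$ bound the $C^{1,3/4}$ norm on $D$ by $Cm^9$. Outside $D$ we have $g\ge\sqrt m\ln4$, and the same estimates with (S18) give a bound far below $m^{-100}\rho^2r^{-10}$. Thus $\psi_1\in\mathcal K$.

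The profile $\psi+\tau(\psi_1-\psi)$ is therefore admissible for small $\tau>0$. By minimality and (S14),

$$0\le\partial_\psi E\,[\psi_1-\psi]=2\big[E_0-E(\gamma,\psi)\big]\frac{\int We^{2\lambda}\psi\psi_1\,dA}{\int We^{2\lambda}\psi^2\,dA}.$$

The last factor is positive, so $E(\gamma,\psi)=E_0$. Hence $\psi=\psi_1$, and (S1) holds.

### V. Remaining equations, regularity and charges

Use the coordinate $\xi=\eta+{\rm i}\theta$ on the half-strip $\eta>0$, $0<\theta<\pi$, and let $\hat\lambda=\lambda+\ln r$. The two remaining Einstein equations are $\mathcal C=0$, where

$$\mathcal C=\partial_\xi^2W-2\,\partial_\xi N\,\partial_\xi X-2\,\partial_\xi\hat\lambda\,\partial_\xi W-\frac{X^3}{2N}(\partial_\xi\omega)^2+16\pi W(\partial_\xi f)^2 .$$

All the other field equations hold, so the Bianchi identity makes $\mathcal C$ holomorphic; compare [18].

On the axis ${\rm Im}\,\mathcal C$ is proportional to $\partial_\eta(\ln|\partial_\theta X|-\hat\lambda)$, and on the horizon to $\partial_\theta(\ln\partial_\eta N-\hat\lambda)$. Both vanish by (S6). Near the pole $\xi=0$, the Dirichlet problem gives $\zeta=c_1\arg\xi$ plus a $C^1$ function. Since $\partial_\xi W=O(|\xi|)$, the function $\mathcal C$ is bounded there, and likewise at the other pole.

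By (S8), (S13) and the expansion of the half-plane kernels, $\zeta\prec\epsilon^2\varpi_1$, with the corresponding derivative bounds away from the poles. Since $\mathcal C$ vanishes for Schwarzschild, $\mathcal C=O(r^{-1/2})$ at infinity. Schwarz reflection now extends $\mathcal C$ to a bounded entire function, and Liouville's theorem gives $\mathcal C\equiv0$.

The limit of ${\rm Re}\,\mathcal C$ at the pole is a nonzero multiple of $c_1$. So $c_1=0$, and $|\zeta|+h|\partial\zeta|\prec\epsilon^2\varpi_1$ holds everywhere. On the edge, ${\rm Re}\,\mathcal C=0$ reduces to the Neumann condition for $\zeta$.

Write $f=\tilde f\sin^m\theta$. Then (S1) is an elliptic equation for $\tilde f$ on $\mathbb R^2\times S^{2m+2}$. Its coefficients are regular, because $\zeta-\ln(1+b)$ vanishes to second order on the axis. Repeated Schauder estimates, in the order $\tilde f,b,n,v,\zeta$, show that all five functions are smooth and even across the axis and the horizon. Together with (S6) and $\omega-\epsilon=O(\eta^2)$, these are the standard conditions for a smooth axis and a regular bifurcate horizon [19]. The field $\Psi$ is smooth there, since its phase is $m(\varphi-\epsilon t)$.

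At infinity $b,\zeta,v=O(r^{-3/2})$. By (S13),

$$n=-\frac{1}{r}\big[q+\tilde O(\epsilon^2)\big]+O(r^{-3/2}).$$

So the metric is asymptotically flat in the coordinates $s\mathbf x$, with $M_{\rm ADM}=1+q+\tilde O(\epsilon^2)$. Since $\|v\|_0\prec\epsilon^2$, the Komar integral on the horizon gives $J_{\rm H}=4\epsilon+\tilde O(\epsilon^2)$. The horizon area is $A_{\rm H}=16\pi+\tilde O(\epsilon^2)$, and $M_{\rm H}=A_{\rm H}/16\pi+2\epsilon J_{\rm H}$. Integrating the equation for $\omega$ gives

$$J_{\rm ADM}-J_{\rm H}=\frac{2\pi}\epsilon\int W\sigma\,\frac{1-\omega/\epsilon}{N^2}\,dA=\frac q\epsilon\big[1+\tilde O(\epsilon^2)\big].$$

This proves (a).

The pointwise bounds in (c) have already been obtained. Outside $D'$, the first three integrals in (3) are bounded using (S13), $\|\chi u\|_0\prec\epsilon^2$ and $\int\varpi_\beta\,dr\prec a^{1-\beta}$. Monopoles have no $\theta$-derivative, and the quotient by $\sin\theta$ is controlled by integrating from the axis. Inside $D'$ we use (S11), whose proof also applies to $\zeta$.

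For the last integral in (3), the azimuthal average of $|\mathbf x-\mathbf x'|^{-2}$ is $1/(d\bar d)$. Here $\bar d\ge a/L^2$ for sources in $D$, and the logarithmic singularity is treated as in (S11). This proves (c) and completes the proof of Theorem 1. ∎

## References

[1] Event Horizon Telescope Collaboration, Astrophys. J. Lett. **875**, L1 (2019).

[2] C. A. R. Herdeiro and E. Radu, Phys. Rev. Lett. **112**, 221101 (2014).

[3] P. V. P. Cunha, C. A. R. Herdeiro, E. Radu and H. F. Rúnarsson, Phys. Rev. Lett. **115**, 211102 (2015), arXiv:1509.00021.

[4] P. V. P. Cunha *et al.*, Phys. Rev. D **94**, 104023 (2016); J. Grover and A. Wittig, Phys. Rev. D **96**, 024045 (2017).

[5] Q. Wan, Y. Hou, Y. Huang, P.-C. Li, M. Guo and B. Chen, arXiv:2605.28376.

[6] P. V. P. Cunha, C. A. R. Herdeiro and E. Radu, arXiv:1909.08039.

[7] O. Chodosh and Y. Shlapentokh-Rothman, arXiv:1510.08025.

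[8] R. Roy and U. A. Yajnik, arXiv:1906.03190; G. Creci, S. Vandoren and H. Witek, arXiv:2004.05178.

[9] J. Grover *et al.*, arXiv:1802.03062.

[10] M. Wang, S. Chen, J. Wang and J. Jing, arXiv:1904.12423.

[11] J. F. M. Delgado, C. A. R. Herdeiro and E. Radu, arXiv:1903.01488.

[12] A. S. Dmitriev *et al.*, arXiv:2104.00962.

[13] J. M. Bardeen, in *Black Holes*, edited by C. DeWitt and B. S. DeWitt (Gordon and Breach, 1973), p. 215.

[14] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, 2001).

[15] S. Bonazzola, E. Gourgoulhon, M. Salgado and J.-A. Marck, Astron. Astrophys. **278**, 421 (1993).

[16] W. Littman, G. Stampacchia and H. F. Weinberger, Ann. Scuola Norm. Sup. Pisa **17**, 43 (1963).

[17] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[18] T. Wiseman, Class. Quantum Grav. **20**, 1137 (2003).

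[19] B. Carter, in *Black Holes*, edited by C. DeWitt and B. S. DeWitt (Gordon and Breach, 1973), p. 57.
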